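# Exact feedback optimization without a model: randomization is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feedback optimization steers a stable linear plant to the solution of a time-varying constrained program despite unmeasured disturbances. Its standard guarantees require the plant's steady-state gain and a controller tuned to be slower than the plant. We construct one randomized controller that needs neither. It works for every stable linear plant, of any order, and tracks the exact optimizer under input and output constraints. Convergence is exponential once the data stop varying. For polyhedral constraints, the asymptotic error is proportional to the asymptotic variation of the data. We prove that no deterministic controller has this guarantee, even if it knows the steady-state gain. We also prove that the rate at which our controller learns is essentially optimal.

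## 1. The problem and previous results

Consider the plant

$$\dot x=Ax+Bu+Ew,\qquad y=Cx+Dw,\qquad u\in\mathbb R^m .$$

Its steady-state output is $Gu+d(t)$, where $G=-CA^{-1}B$ and $d(t)=(D-CA^{-1}E)w(t)$. For a matrix $G'$ and a vector $d'$, define

$$S_t(G',d')=\arg\min\{\phi_t(u)+\psi_t(G'u+d') : u\in U,\ K_t(G'u+d')-e_t\in\mathcal K\}.$$

The targets are $u^*(t)=S_t(G,d(t))$ and $x^*(t)=-A^{-1}(Bu^*(t)+Ew(t))$. The controller measures $y$ and knows the current costs and constraints. We assume:

- **(A1)** $A$ is Hurwitz. The disturbance $w$ is bounded and measurable, and does not depend on the controller's random numbers.
- **(A2)** $U$ is compact and convex with nonempty interior, and $\mathcal K$ is closed and convex. Each $\phi_t$ is $\mu$-strongly convex, each $\psi_t$ is convex, and their gradients are $\ell$-Lipschitz. The quantities $\nabla\phi_t(0)$, $\nabla\psi_t(0)$ and $K_t$ are bounded in $t$.
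- **(A3)** For some $s_0>0$ and all $t$, the set $K_t(GU+d(t))-e_t-\mathcal K$ contains the ball of radius $s_0$ about $0$.

For constraints $K_ty\le e_t$, (A3) is a uniform Slater condition and imposes no rank condition. It also allows equality constraints.

The problem is *polyhedral* if $U$ and $\mathcal K$ are polyhedra and $K_t$ is constant. Put $\beta=1$ in that case and $\beta=1/2$ otherwise. The tracking error and the variation of the data are

$$\operatorname{err}(t)=|u(t)-u^*(t)|+|x(t)-x^*(t)|,$$

$$\sigma(t)=\sup_{t',t''\ge t,\ |t'-t''|\le1}\big(|w(t')-w(t'')|+|u^*(t')-u^*(t'')|\big).$$

For Lipschitz signals, $\sigma(t)\le\operatorname{ess\,sup}_{[t,\infty)}(|\dot w|+|\dot u^*|)$.

Bianchin, Cortés, Poveda and Dall'Anese [1, Problem 1] ask for exponential convergence to the optimizer, up to an error governed by this variation. Their controller uses $G$ and a plant-dependent timescale condition. With inequality constraints, it tracks the optimizer of a regularized problem, so in general a bias remains even for constant data. Bianchi and Dörfler [4] name knowledge of $G$, output constraints and timescale separation as the three main limitations of the field. The survey [3, §5.1] lists learning $G$ online as an open direction.

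The best results I know of are the following.

- **Output constraints.** Exact optimizers are obtained using model information in [2, 7], and constraints are enforced at all times in [8]. Recent primal–dual tracking results still carry a regularization bias [9].
- **No timescale separation.** This is possible under a dominance condition on the plant and cost [4], or with a dynamic model [5, 6].
- **Unknown $G$.** The gain can be computed from noise-free offline data [10] or estimated with persistent excitation [11]. Zeroth-order methods give time-averaged or best-iterate bounds [12, 13]. Unbiased extremum seeking converges exponentially to a fixed optimum [14].
- **Unknown plants with arbitrary exogenous disturbances.** Nonstochastic control gives sublinear regret [16], which does not bound the error at every time.

To my knowledge, no previous controller has a pointwise tracking guarantee of the kind sought in [1] without plant information. Nor was timescale separation known to be necessary for arbitrary nonlinear or adaptive deterministic controllers.

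## 2. Results

Constants may depend on the plant, its initial state, $U$, $\mathcal K$, the bounds in (A1)–(A3), the chosen exponents, and the constant matrix $K_t$ in the polyhedral case. They do not otherwise depend on the time-varying data. The symbol $\lesssim$ hides such a constant.

**Theorem 1 (a universal controller).** *Let $0<\theta<\beta$ and $0<r<\theta/(1+\theta)$. The controller of Section 3 has the single parameter $\theta$, runs at any fixed sampling period, and uses no information about the plant. Under (A1)–(A3) it keeps $u(t)\in U$. There are constants $\gamma,\rho>0$ and an almost surely finite random variable $M$ such that, for all $t\ge0$,*

$$\operatorname{err}(t)\le Me^{-\rho t}+\gamma\,\sigma(t/40)^{\beta}+\gamma\left(\frac{\sigma(t/40)}{\sqrt{1+t}}\right)^{r}.\tag{1}$$

*Moreover, $\Pr(M>R)\to0$ as $R\to\infty$, uniformly in the time-varying data.*

Thus, almost surely,

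$$\limsup_{t\to\infty}\operatorname{err}(t)\le\gamma\,\sigma(\infty)^\beta.\tag{2}$$

The error vanishes whenever the variation does, however slowly. It vanishes exponentially whenever the variation does. The proof also shows that, if $\sigma(\infty)$ is small enough, the input approaches that of a controller that knows the whole impulse response and re-optimizes at every sample.

For the converse, consider the scalar polyhedral problem

$$\min\ \tfrac12(u^2+y^2),\quad u\in[-1,1],\qquad\text{with plant }y=P(s)u+w\text{ initially at rest}.\tag{3}$$

Its optimizer is $-Gw/(1+G^2)$ clipped to $[-1,1]$, where $G=P(0)$. A *deterministic controller* is any causal rule for which the loop has a unique solution, with $u(t)\in U$, depending causally on $w$. It may be nonlinear, time-varying and of unlimited memory. Write $[f]$ for the essential limit superior of $|f(t)|$ as $t\to\infty$. Let $P_0(s)=1/(s+1)$.

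**Theorem 2 (deterministic controllers need both assumptions).** *Fix a deterministic controller for (3).*

*(a) Suppose that $[u-u^*]=0$ on $P_0$ for $w\equiv1$. Let $G\ne1$. On the plant $GP_0$, some convergent $w$ with $[\dot w]=0$ gives $[u-u^*]>0$.*

*(b) Suppose that $[u-u^*]\le\gamma[\dot w]$ on $P_0$ for all Lipschitz $w$ with $|w|\le17$, where $\gamma>0$. Let $\tau\ge1200\gamma$. The stable plant*

$$P_\tau(s)=P_0(s)-\frac{8\tau s}{(1+\tau s)^2}$$

*has the same steady-state gain. On this plant, some $w$ with $[w]=[\dot w]=0$ gives $[u-u^*]\ge1/20$.*

Part (b) says that timescale separation cannot be avoided deterministically. To tolerate an unknown time constant $\tau$, a controller must accept a tracking lag of order $\tau$, even on a fast plant. Theorem 1 escapes because its exceptional null set depends on $w$.

**Theorem 3 (sharpness).**

*(a) Let $b>1/2$. Consider (3) with $\dot x=-x+u$ and $y=Gx+w$. Suppose a possibly randomized controller, observing $y$ at integer times, achieves $\operatorname{err}(t)=O(t^{-\lambda})$ almost surely for every $G\in[1,2]$ and every Lipschitz $w$ with values in $[1/2,3/2]$ and $\dot w=O(t^{-b})$. Then $\lambda\le b/2+1/4$.*

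*(b) There is a non-polyhedral instance on which no controller satisfies (2) with an exponent larger than $1/2$. This includes randomized controllers that know the plant.*

In the setting of (a), Theorem 1 with $\theta$ near $1$ achieves every $\lambda<b/2+1/4$.

## 3. The controller

The design uses internal model control [18], diminishing excitation [17], and random probing against arbitrary disturbances [15, 16]. The new ingredient is an error bar for the model that is computed from closed-loop data, without bounds on the plant or the disturbance. This error bar sets the probing amplitude.

### Notation

Take the sampling period as the time unit, so that $u(t)=u_k$ on $[k,k+1)$. After an affine change of input coordinates, $U$ contains the unit ball. The resulting offset becomes a constant component of $w$. Set $S_t=0$ when the program is infeasible.

With $u_k=0$ for $k<0$, the samples satisfy

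$$y=v+g*u,\qquad (g*u)_k=\sum_{j\ge1}g_ju_{k-j},\qquad g_j=Ce^{A(j-1)}\int_0^1e^{At}B\,dt .$$

Here $v$ is the output under zero input, and $\sum_jg_j=G$.

We write $|\cdot|$ for the Euclidean norm of any finite array. For a matrix sequence $h=(h_j)_{j\ge1}$, let $\|h\|=\sum_j|h_j|$, and let $h^H$ be its truncation to $j<H$.

### Epochs

Let $N_n=n^22^n$. Epoch $n=2,3,\dots$ starts at time $t_n$, with $t_2=0$, and lasts $(4m+2)N_n$ steps. The controller holds a model $\hat g$ and an error bar $\delta_n$. Initially $\hat g=0$ and $\delta_2=1$.

Epoch $n$ is *trusted* if $\delta_n\le N_n^{-1/4}$. Put $a=\delta_n^\theta$ and apply

$$u_k=(1-a)\bar u_k+a\xi_k,\qquad 
\bar u_k=\begin{cases}S_k\big(\sum_j\hat g_j,\ y_k-(\hat g*u)_k\big)&\text{if the epoch is trusted},\\0&\text{otherwise}.\end{cases}$$

The pulses $\xi_k$, defined next, have norm at most one. Hence $u_k\in U$.

### Experiments

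Each epoch consists of two experiments. The *short* one has $(H,L)=(n^2,2^n)$, and the *long* one has $(H,L)=(N_n,1)$. In both, $N:=HL=N_n$.

An experiment starts at some time $k_0$ with $N$ pulse-free steps. These are followed by $2mL$ blocks of length $H$. The blocks start at times $k_{cil}$, indexed by $c\in\{1,2\}$, $i\le m$ and $l\le L$.

Draw independent fair signs $\chi_{cil}$ and an independent uniform point $\omega=(\omega_1,\omega_2)$ on the unit circle. At time $k_{cil}$, let $\xi$ be $\omega_c\chi_{cil}$ times the $i$th coordinate vector. At all other times, the pulse signal of this experiment is zero.

For a signal $f$, define $Tf=(T_1f,T_2f)$ as follows. Each $T_cf$ is a sequence of matrices indexed by $1\le j<H$, and the $i$th column of its $j$th matrix is

$$\frac1{aL}\sum_{l=1}^L\chi_{cil}\,\big(f_{k_{cil}+j}-f_{k_{cil}}\big).$$

Let $\zeta_k=(1-a)(\bar u_k-\bar u_{k_0})$ for $k\ge k_0$, and $\zeta_k=0$ earlier. Put $\pi=\zeta+a\xi$. The experiment *passes* if

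$$|T(\zeta_{\cdot-j})|\le H^{-3}\quad\text{for all }j\ge1.\tag{4}$$

Only $j\le(2m+1)N$ matter. This test checks that the feedback is almost uncorrelated with the pulses.

A passing experiment returns a least-squares model $\tilde g$, which minimizes $|T(y-h*\pi)|$ over $h$ supported on $j<H$. Let $\varrho$ be the minimum value. The experiment also returns the error bar

$$\tilde\delta=H^2\varrho+\sum_{H/2\le j<H}|\tilde g_j|+e^{-N}.$$

At the end of the epoch, the controller keeps the model with the smallest error bar among the old one and those returned. That error bar is $\delta_{n+1}$.

## 4. Proof of Theorem 1

Fix $\alpha\in(0,1]$ such that $A+\alpha I$ is Hurwitz. Throughout, "large $n$" refers to a deterministic threshold.

### 4.1 Stability of the optimizer

We use a theorem of Yen [19]. For every matrix $J$ there is a constant $c_J$ such that the Euclidean projections of any point onto two nonempty polyhedra $\{Ju\le b\}$ and $\{Ju\le b'\}$ differ by at most $c_J|b-b'|$.

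**Lemma 1.** *There is $r_0>0$ such that, if $|d-d(t)|\le r_0$ and $\epsilon:=|G'-G|+|d'-d|\le r_0$, then $|S_t(G',d')-S_t(G,d)|\lesssim\epsilon^\beta$.*

*Proof.* Let $\Phi,\Phi'$ be the two objectives and $c,c'$ the two affine constraint maps. The closed convex sets $c(U)-\mathcal K$ and $c'(U)-\mathcal K$ lie within Hausdorff distance $O(r_0)$ of the set in (A3). Comparing support functions shows that, for small $r_0$, both contain the ball of radius $s_0/2$. In particular, the optimizers $u,u'$ exist.

Suppose $z\in U$ and $c(z)\in\mathcal K+q$ with $q\neq0$. Choose $\hat z\in U$ with $c(\hat z)\in\mathcal K-(s_0/2)q/|q|$. The convex combination of $z$ and $\hat z$ with weight $|q|/(|q|+s_0/2)$ on $\hat z$ is feasible. The same argument applies to $c'$. So every feasible point of either problem is within $O(\epsilon)$ of a feasible point of the other.

On $U$, the objectives are uniformly Lipschitz and differ by $O(\epsilon)$. Hence the optimal values differ by $O(\epsilon)$. Take $z$ feasible for the unprimed problem with $|z-u'|\lesssim\epsilon$. Strong convexity gives

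$$\tfrac\mu2|z-u|^2\le\Phi(z)-\Phi(u)\lesssim\epsilon .$$

This proves the claim for $\beta=1/2$.

In the polyhedral case, write $K=K_t$. There is a multiplier $\lambda$, normal to $\mathcal K$ at $c'(u')$, with

$$\langle\nabla\Phi'(u')+(KG')^\top\lambda,\ z-u'\rangle\ge0\qquad(z\in U).$$

If $\lambda\ne0$, choosing $z$ with $c'(z)\in\mathcal K-(s_0/2)\lambda/|\lambda|$ gives $|\lambda|\lesssim1$. Put

$$q_1=\nabla\Phi'(u')-\nabla\Phi(u')+(KG'-KG)^\top\lambda,\qquad q_2=c'(u')-c(u').$$

Both are $O(\epsilon)$. The same multiplier shows that $u'$ minimizes $\Phi(z)+q_1^\top z$ over $\{z\in U:c(z)+q_2\in\mathcal K\}$.

Write $u$ and $u'$ as fixed points of projected gradient steps with step size $1/\ell'$, where $\ell'=\ell(1+|G|^2)$. The two polyhedra now have the same time-independent matrix, so Yen's theorem gives

$$|u-u'|\le(1-\mu/\ell')|u-u'|+O(\epsilon).\qquad\square$$

### 4.2 Good events

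A controller that knows $g$ can recover $v$ and apply

$$u_k^\circ=S_k(G,v_k).$$

This sequence does not depend on our random numbers. For a given experiment, define $\zeta^\circ$ like $\zeta$, with $u^\circ$ in place of $\bar u$.

Let $y^0$ be the output that would result if the input were held at $(1-a)\bar u_{k_0}$ from time $k_0$ on. During the experiment,

$$y=y^0+g*\pi.\tag{5}$$

The quantities $a$, $y^0$ and $\zeta^\circ$ are fixed before $\chi$ and $\omega$ are drawn. Put $X=(X_1,X_2)=Ty^0$. Let $\operatorname{osc}f$ be the largest value of $|f_{k_{cil}+j}-f_{k_{cil}}|$ over all blocks and all $1\le j<H$.

Call the experiment *good* if

$$|X|\le H\,|\omega_2X_1-\omega_1X_2|\tag{6}$$

and if, for $f=y^0$ and for every $f=\zeta^\circ_{\cdot-j}$ with $j\ge1$, each scalar entry of $Tf$ is at most $n\operatorname{osc}f/(a\sqrt L)$ in absolute value. The second condition implies

$$|Tf|\lesssim\frac{nH\operatorname{osc}f}{a\sqrt N}.\tag{7}$$

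The array $X$ is independent of $\omega$. The quadratic form $\omega\mapsto|\omega_2X_1-\omega_1X_2|^2$ is positive semidefinite with trace $|X|^2$. It is therefore at least $\frac12|X|^2\cos^2\varphi$, where $\varphi$ is the uniformly distributed angle between $\omega$ and a top eigenvector. So (6) fails with probability at most $\sqrt2/H$.

By Hoeffding's inequality, each of the $O(N^2)$ nontrivial entry bounds fails with probability at most $2e^{-n^2/2}$. Since $H\ge n^2$, an experiment in epoch $n$ is bad with probability $O(n^{-2})$.

Let $n_*$ be the first epoch from which all experiments are good. Then

$$\Pr(n_*>n)\lesssim1/n.\tag{8}$$

### 4.3 The error bar is valid

**Lemma 2.** *For large $n$, a good experiment that passes satisfies*

$$\|g-\tilde g\|\le\tilde\delta\lesssim H^2|X|+e^{-\alpha H/2}.$$

*Proof.* Pulses are $H$ steps apart, so $T(h^H*a\xi)=(\omega_1h^H,\omega_2h^H)$ for every summable $h$. Each column of $T((h-h^H)*a\xi)$ has norm at most $2\|h-h^H\|$. By (4), $|T(h*\zeta)|\le H^{-3}\|h\|$. Therefore

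$$\big|T(h*\pi)-(\omega_1h^H,\omega_2h^H)\big|\le H^{-3}\|h\|+O(\sqrt H)\,\|h-h^H\|.\tag{9}$$

Put $\Delta=g-\tilde g$, $\nu=\|g-g^H\|$ and $Z=X+(\omega_1\Delta^H,\omega_2\Delta^H)$. By (5) and (9),

$$|Z|\le\varrho+H^{-3}\|\Delta\|+O(\sqrt H)\,\nu .$$

We have $\omega_2Z_1-\omega_1Z_2=\omega_2X_1-\omega_1X_2$. Thus (6) gives $|X|\le H|Z|$: the disturbance cannot hide inside the fitted model. It follows that $|\Delta^H|\le2H|Z|$, and so

$$\|\Delta\|\le\sqrt H\,|\Delta^H|+\nu\le2H^{3/2}\varrho+2H^{-3/2}\|\Delta\|+O(H^2)\,\nu.\tag{10}$$

Next we bound the unseen tail $\nu$ by data. Let $n_x$ be the order of the plant. By Cayley–Hamilton, $(g_j,\dots,g_{j+n_x-1})$ evolves under the companion matrix of the characteristic polynomial of $e^A$. Its spectral radius is below $e^{-\alpha}$. Hence

$$|g_{j+i}|\lesssim e^{-\alpha i}\big(|g_j|+\dots+|g_{j+n_x-1}|\big).$$

Take $j=\lceil H/2\rceil$ and write $\tilde\nu=\sum_{H/2\le j<H}|\tilde g_j|$. For large $H$ we get $\nu\lesssim e^{-\alpha H/2}(\tilde\nu+\|\Delta\|)$. Inserting this into (10) gives

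$$\|\Delta\|\le4H^{3/2}\varrho+\tilde\nu/2\le\tilde\delta .$$

For the upper bound, $\tilde\nu\le\|\Delta\|+O(e^{-\alpha H/2})$. With the last display, this gives $\tilde\nu\lesssim H^{3/2}\varrho+e^{-\alpha H/2}$. Finally, using $g^H$ as a competitor in the least-squares problem, (5) and (9) give $\varrho\le|X|+O(\sqrt He^{-\alpha H})$. $\square$

Let $n'\ge n_*$ be the first epoch beyond all the deterministic thresholds in this proof. Models produced before epoch $n'$ have error bars of at least $e^{-N_{n'}}$. Let $n_1\ge n'$ be the first index with $N_{n_1}^{-1/4}<e^{-N_{n'}}$. From epoch $n_1$ on, those early models are never trusted. So Lemma 2 gives

$$\|g-\hat g\|\le\delta_n\quad\text{in every trusted epoch }n\ge n_1.\tag{11}$$

### 4.4 The error bar shrinks

For $t\ge t'$ we have $|w(t)-w(t'')|\le(1+t-t'')\sigma(t')$ whenever $t''\in[t',t]$. Variation of constants therefore gives

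$$|v(t)-d(t)|\lesssim\sigma(t')+e^{-\alpha(t-t')}.$$

For $n\ge3$, define the nonincreasing sequences

$$\epsilon_n=\sigma(t_{n-1})+e^{-\alpha N_n},\qquad \eta_n=\frac{\sigma(t_{n-1})}{\sqrt{N_n}}+e^{-\alpha N_n/2}.$$

Since $t_n-t_{n-1}\ge N_n$, we have $|v_k-d(k)|\lesssim\epsilon_n$ for $k\ge t_n$.

Call epoch $n$ *quiet* if $\sigma(t_{n-1})\le\sigma_0$. Choose the constant $\sigma_0>0$ so small that $|v_k-d(k)|\le r_0$ in every large quiet epoch. In a quiet epoch $n\ge n_1$, Lemma 1 and (11) give

$$|u_k^\circ-u^*(k)|\lesssim\epsilon_n^\beta,\qquad\text{and, if the epoch is trusted,}\quad|\bar u_k-u_k^\circ|\lesssim\delta_n^\beta.\tag{12}$$

The second bound uses $y-\hat g*u=v+(g-\hat g)*u$ and the boundedness of $U$.

After the $N$ pulse-free steps, $y^0-v$ is constant up to $O(e^{-\alpha N})$. Hence $\operatorname{osc}y^0\lesssim H\epsilon_n$. By (12), $\operatorname{osc}\zeta^\circ_{\cdot-j}\lesssim H\epsilon_n^\beta$.

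Now apply (7), using $n\le H$, $\epsilon_n/\sqrt N\le\eta_n$ and $\epsilon_n^\beta/\sqrt N\le\eta_n^\beta$. For $\zeta-\zeta^\circ$, use the trivial bound $|Tf|\lesssim\sqrt H\sup|f|/a$. We obtain

$$|X|\lesssim\frac{H^3\eta_n}{a},\qquad |T(\zeta_{\cdot-j})|\lesssim\frac{\sqrt H\,\delta_n^\beta+H^3\eta_n^\beta}{a}.\tag{13}$$

In an untrusted epoch $\zeta=0$, so both experiments pass automatically.

Choose $\kappa\in(\frac12,\frac1{1+\theta})$ with $\kappa\theta\ge r$. Then choose $q$ such that $q(\beta-\theta)\ge7$ and $q(1-\kappa-\kappa\theta)\ge6$.

**Lemma 3.** *Let $n\ge n_1$ be quiet, and let $H$ be the block length of one of its experiments. Suppose that*

$$\max(\eta_n,e^{-\alpha H/2})\le\lambda\le H^{-q},$$

*and that either the epoch is untrusted or $\delta_n\le H^{-q}$. Then $\delta_{n+1}\le\lambda^\kappa$.*

*Proof.* Error bars never increase, so we may assume $\delta_n>\lambda^\kappa$. Then $a=\delta_n^\theta>\lambda^{\kappa\theta}\ge\lambda^\theta$. In a trusted epoch, (13) gives

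$$|T(\zeta_{\cdot-j})|\lesssim\sqrt H\,\delta_n^{\beta-\theta}+H^3\lambda^{\beta-\theta}\lesssim H^{-4}.$$

So the experiment passes in either case. By Lemma 2 and (13),

$$\tilde\delta\lesssim H^5\lambda^{1-\kappa\theta}+\lambda\lesssim\lambda^\kappa/H .$$

Since $H$ is large, $\tilde\delta\le\lambda^\kappa$. $\square$

### 4.5 Conclusion

Let $n\ge n_1$ be quiet. We claim that

$$\delta_{n+2}\le\eta_n^\kappa.\tag{14}$$

Apply Lemma 3 to the short experiment, with $\lambda=\max(\eta_n,e^{-n^{3/2}})$. The hypotheses hold because $H=n^2$, $\eta_n\lesssim2^{-n/2}$, and a trusted epoch has $\delta_n\le2^{-n/4}$. If $\eta_n\ge e^{-n^{3/2}}$, this proves (14).

Otherwise, both $\eta_n$ and $\delta_{n+1}$ are at most $e^{-\kappa n^{3/2}}\le N_{n+1}^{-q}$. Epoch $n+1$ is quiet, and $\eta_n\ge\eta_{n+1}\ge e^{-\alpha N_{n+1}/2}$. So Lemma 3 applies to its long experiment with $\lambda=\eta_n$, and (14) follows again.

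Since $\kappa>1/2$, we have $\eta_n^\kappa\le N_{n+2}^{-1/4}$ for large $n$. Thus epoch $n+2$ is trusted. By (12), throughout that epoch,

$$|u_k-u_k^\circ|\lesssim\delta_{n+2}^\theta\le\eta_n^r,\qquad |u(t)-u^*(t)|\lesssim\eta_n^r+\epsilon_n^\beta .$$

In particular, $u_k-u_k^\circ\to0$ almost surely if $\sigma(\infty)<\sigma_0$.

For $t$ in epoch $n+2$ we have $N_n\asymp t$. Also $t_{n-1}\ge t/17$ for large $n$, because $t_{n+3}/t_{n-1}\to16$. Hence there is $\rho'>0$ such that, for $t\ge t_{n_1+2}$,

$$|u(t)-u^*(t)|\lesssim e^{-\rho't}+\sigma(t/17)^\beta+\big(\sigma(t/17)/\sqrt t\big)^r .$$

We have proved this when $\sigma(t/17)\le\sigma_0$. Otherwise it holds because $U$ is bounded.

Variation of constants on $[t/2,t]$ gives

$$|x(t)-x^*(t)|\lesssim e^{-\alpha t/2}+\sigma(t/2)+\sup_{[t/2,t]}|u-u^*| .$$

This proves (1) for $t\ge2t_{n_1+2}$. The error is uniformly bounded, so earlier times are covered by taking $M$ to be a deterministic nondecreasing function of $n_*$. The uniform tail bound follows from (8). $\blacksquare$

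## 5. Proof of Theorem 2

If $(u,y)$ solves the loop for plant $P$ and disturbance $w$, it also solves the loop for plant $P'$ and disturbance

$$\tilde w=w+(P-P')u .$$

For a deterministic controller, $\tilde w$ is a fixed function of time, so it is a legitimate disturbance.

**(a)** This is a form of incomplete learning [20]. On $P_0$ with $w\equiv1$, we have $u\to-1/2$. On $GP_0$, the same input results from $\tilde w=1-(G-1)P_0u$. This disturbance tends to $(G+1)/2$, and its derivative tends to zero. Its optimizer tends to $-G(G+1)/(2(1+G^2))$, which lies inside $U$. Hence

$$[u-u^*]=\frac{|G-1|}{2(1+G^2)}>0 .$$

**(b)** We adapt the classical interpolation constraint of a right-half-plane zero. Let $F=1/(1+\tau s)$, which does not increase the sup norm or $[\,\cdot\,]$. Put $Q=2F-1$ and $\Delta=P_\tau-P_0$. Then

$$\Delta=-8F(1-F),\qquad s\Delta=-\tfrac8\tau(1-F)^2,\qquad 1+\Delta/2=Q^2 .$$

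Define the forward average

$$I_t(f)=\frac1\tau\int_t^\infty e^{-(t'-t)/\tau}f(t')\,dt'.$$

For bounded $f$, the bounded signal $z=Ff$ solves $\tau\dot z=z-Qf$. Hence

$$(Ff)(t)=I_t(Qf),\qquad [f]\le3[Qf],\tag{15}$$

where the inequality follows from $f=2Ff-Qf$.

Run the controller on $P_\tau$. Start from any finite disturbance history with $|w|\le1$ that ends with $w=0$. Fix $b\in(0,1]$ and continue $w$ by consecutive symmetric tents of height $\pm b$ and width $2\tau$. Give the tent starting at time $t$ the sign of $(FQu)(t)$, which is determined by the past.

Let $\tilde w=w+\Delta u$ and

$$e=u+\tilde w/2=Q^2u+w/2 .$$

By (15), $I_t(e)=(FQu)(t)+I_t(w)/2$. At the start of a tent, whatever the later signs are, $I_t(w)$ has the sign of that tent and

$$|I_t(w)|\ge b\,(1-\mathrm e^{-1})^2\Big(1-\sum_{j\ge1}\mathrm e^{-2j}\Big)>b/3 .$$

Therefore $[e]\ge b/6$. Applying (15) twice gives

$$[u]\le9\big([e]+b/2\big)\le36[e].$$

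Suppose that $[u]<1/16$. The disturbance $\tilde w$ is Lipschitz, satisfies $|\tilde w|\le17$, and eventually satisfies $|\tilde w|\le2$. On $P_0$ it produces the same input $u$, and its optimizer is eventually $-\tilde w/2$. The hypothesis then gives

$$[e]\le\frac\gamma\tau\big(b+32[u]\big)\le\frac{1158\gamma}{\tau}[e]<[e],$$

a contradiction. So $[u]\ge1/16$.

Thus, after finitely many tents, $|u|$ has exceeded $1/20$ on a set of positive measure. At that point halve $b$ and repeat. By causality, later stages do not alter earlier ones. The resulting disturbance has $[w]=[\dot w]=0$, so $u^*\to0$, while $[u]\ge1/20$. $\blacksquare$

## 6. Proof of Theorem 3

**(a)** As in lower bounds for dynamic pricing [21], accurate tracking both requires knowledge of $G$ and limits the information about it.

Suppose $\lambda>b/2+1/4$. Decreasing $\lambda$ if necessary, assume $\lambda<b$. Choose $b'>b$ with $4\lambda>2b'+1$.

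Let $w_0=1$ and $w_k=w_{k-1}+ck^{-b'}Z_k$, where the $Z_k$ are independent standard Gaussians, and interpolate linearly. Almost surely $\dot w=O(t^{-b})$. For small $c>0$, Kolmogorov's inequality shows that $w$ stays in $[1/2,3/2]$ with probability at least $0.99$.

On that event, the optimal output satisfies $y^*=w/(1+G^2)\ge1/10$, and $x^*=u^*=-Gy^*$. So for each $G$ there is an integer $M$ such that, with probability at least $0.9$, for all $k\ge1$,

$$|u_k/y_k+G|\le Mk^{-\lambda},\qquad |x_k-x_{k-1}|\le Mk^{-\lambda}.\tag{16}$$

Here the ratio is read as $0$ if $y_k=0$.

Some $M$ serves infinitely many $G\in[1,2]$. It therefore serves pairs $G\ne G'$ with $\delta=|G-G'|$ arbitrarily small. Put $k=\lceil(3M/\delta)^{1/\lambda}\rceil$.

Observe the controller's random seed and the outputs up to time $k$. Stop before $y_j$ if the second inequality in (16) fails at $j$. This is possible because $x_j$ is determined by the seed and the earlier outputs.

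Given the past, $y_j$ is Gaussian with mean $y_{j-1}+G(x_j-x_{j-1})$ and variance $c^2j^{-2b'}$. By the chain rule, the Kullback–Leibler divergence between the stopped observations under $G$ and $G'$ is at most

$$\frac{\delta^2M^2}{2c^2}\sum_{j\le k}j^{2b'-2\lambda}=O\big(k^{1+2b'-4\lambda}\big),$$

which tends to zero as $\delta\to0$.

Now consider the event that observation has not stopped and $|u_k/y_k+G|\le Mk^{-\lambda}$. It has probability at least $0.9$ under $G$. It has probability at most $0.1$ under $G'$, because $\delta\ge3Mk^{-\lambda}$. This contradicts Pinsker's inequality.

**(b)** Let $U$ be the unit disc, $\phi(u)=\frac12|u-(2,0)|^2$ and $\psi(y)=\frac12y_2^2$. Impose $y_1\le1$. Take the plant

$$y=\frac1{s+1}u+\Big(w_1+\frac{s}{s+1}w_3,\ w_2\Big),$$

so that $G=I$ and $d=(w_1,w_2)$. Fix $w_2=-2\epsilon$ with $\epsilon>0$ small.

If $d_1=\epsilon^2$, the optimizer is $(1-\epsilon^2,\epsilon)$. If $d_1=0$, the output constraint is redundant and the optimizer is $(2/(1+\lambda),\,2\epsilon/(2+\lambda))$ for some multiplier $\lambda\ge1$. The two optimizers differ by at least $\epsilon/3$.

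Let $f$ be the response of $s/(s+1)$ to $2\sin(\epsilon^2t)$. Then $[\dot f]\le2\epsilon^4$, and $f(t)=\epsilon^2$ at arbitrarily large times. The two disturbances

$$(w_1,w_3)=(0,\,2\sin\epsilon^2t)\qquad\text{and}\qquad(w_1,w_3)=(f,0)$$

produce identical measurements, and hence identical inputs. Both satisfy (A1) and (A3) uniformly in $\epsilon$. Both have $\sigma(\infty)\lesssim\epsilon^2$, by Lemma 1 in the second case.

A bound (2) with exponent $\beta'>1/2$ would now give $\epsilon/3\lesssim\epsilon^{2\beta'}$, which fails for small $\epsilon$. $\blacksquare$

## 7. Scope

Theorem 1 determines what is achievable; the controller is not optimized for practice. It solves a convex program at each sample, its memory grows with time, and $M$ can be very large. The bound (1) is measured from the controller's start.

Unlike [1], we assume bounded inputs, bounded disturbances and a uniform feasibility margin. Output constraints hold up to the tracking error, so they may be violated during transients. Nonlinear plants and drifting gains are not covered.

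## References

1. G. Bianchin, J. Cortés, J. I. Poveda, E. Dall'Anese. Time-varying optimization of LTI systems via projected primal-dual gradient flows. *IEEE Trans. Control Netw. Syst.* 9 (2022). arXiv:2101.01799.
2. M. Colombino, E. Dall'Anese, A. Bernstein. Online optimization as a feedback controller: stability and tracking. *IEEE Trans. Control Netw. Syst.* 7 (2020).
3. A. Hauswirth, Z. He, S. Bolognani, G. Hug, F. Dörfler. Optimization algorithms as robust feedback controllers. *Annu. Rev. Control* 57 (2024).
4. M. Bianchi, F. Dörfler. A stability condition for online feedback optimization without timescale separation. arXiv:2412.10964.
5. N. Yousefi, J. W. Simpson-Porco. Removing time-scale separation in feedback-based optimization via estimators. arXiv:2511.03903.
6. G. Bianchin, B. Van Scoy. Feedback optimization of dynamical systems in time-varying environments: an internal model principle approach. arXiv:2508.03503.
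7. L. S. P. Lawrence, J. W. Simpson-Porco, E. Mallada. Linear-convex optimal steady-state control. *IEEE Trans. Autom. Control* 66 (2021).
8. G. Delimpaltadakis, P. Mestres, J. Cortés, W. P. M. H. Heemels. Safe feedback optimization through control barrier functions. arXiv:2602.09928.
9. M. Vaquero, J. Cortés. On the regularization of primal-dual dynamics in time-dependent nonconvex optimization. arXiv:2610.19916.
10. G. Bianchin, M. Vaquero, J. Cortés, E. Dall'Anese. Data-driven synthesis of optimization-based controllers for regulation of unknown linear systems. arXiv:2103.16067.
11. M. Picallo, L. Ortmann, S. Bolognani, F. Dörfler. Adaptive real-time grid operation via online feedback optimization with sensitivity estimation. arXiv:2110.00954.
12. Z. He, S. Bolognani, M. Muehlebach, F. Dörfler. Gray-box nonlinear feedback optimization. arXiv:2404.04355.
13. G. Robert, G. Bianchin. Direct search methods for online nonconvex optimization under inexact bandit feedback. arXiv:2608.08979.
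14. C. T. Yilmaz, M. Diagne, M. Krstic. Exponential and prescribed-time extremum seeking with unbiased convergence. *Automatica* (2025).
15. O. N. Granichin. Randomized algorithms for stochastic approximation under arbitrary disturbances. *Autom. Remote Control* 63 (2002).
16. M. Simchowitz, K. Singh, E. Hazan. Improper learning for non-stochastic control. *COLT* (2020).
17. H.-F. Chen, L. Guo. *Identification and Stochastic Adaptive Control.* Birkhäuser, 1991.
18. C. E. Garcia, M. Morari. Internal model control. 1. A unifying review and some new results. *Ind. Eng. Chem. Process Des. Dev.* 21 (1982).
19. N. D. Yen. Lipschitz continuity of solutions of variational inequalities with a parametric polyhedral constraint. *Math. Oper. Res.* 20 (1995), 695–708.
20. T. L. Lai, H. Robbins. Iterated least squares in multiperiod control. *Adv. Appl. Math.* 3 (1982).
21. N. B. Keskin, A. Zeevi. Dynamic pricing with an unknown demand model: asymptotically optimal semi-myopic policies. *Oper. Res.* 62 (2014).
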